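\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\proof}{\noindent {\bf Proof: }}
\newcommand{\finish}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ddb}{i\partial\bar\partial}

\title{Geodesic rays from test configurations\\ by a maximum principle on the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the geodesic rays that test configurations~\cite{Do02} induce in the space of K\"ahler potentials. Our aim is a short and elementary proof of their existence and regularity. Arezzo and Tian~\cite{AT} produced rays from degenerations with smooth central fiber, starting close to that fiber. Chen~\cite{Ch09} constructed relative $C^{1,1}$ rays parallel to a given ray with bounded ambient geometry. Chen and Tang~\cite[Theorems 1.1 and 3.1]{CT} then treated test configurations with a possibly singular central fiber, asking only that the total space be smooth. In Section 3, we give a new proof of their theorem.

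\begin{thm}[Chen--Tang]\label{main}
If a test configuration has smooth total space, then it induces a relative $C^{1,1}$ geodesic ray\footnote{Definition \ref{Rel}. We bound the full real Hessian, both across the central fiber and up to the boundary. The estimate of \cite{Ch00}, on which \cite{CT} relies, bounds the complex Hessian.} starting at any prescribed K\"ahler potential.
\end{thm}

The problem is to solve a homogeneous complex Monge--Amp\`ere equation on the total space. Chen and Tang, and Phong and Sturm~\cite{PS07} in a paper of the same month, deduce this from the work of Chen~\cite{Ch00}. That route first solves non-degenerate equations by the continuity method, following Caffarelli--Kohn--Nirenberg--Spruck~\cite{CKNS} and Guan~\cite{Gu}. It then needs gradient, Laplacian and boundary estimates that survive the degeneration. Later accounts by B\l ocki~\cite{Bl}, Phong--Sturm~\cite{PS10} and Boucksom~\cite{Bo} improve the estimates and keep this scheme. The bound on the real Hessian is due to Chu, Tosatti and Weinkove~\cite{CTW1,CTW2}, and takes one more a priori estimate.\\

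The proof below solves no auxiliary nonlinear equation and never differentiates the Monge--Amp\`ere equation. We define the solution as an envelope and bound its second differences directly. The equation is verified at the end. Besides elementary properties of plurisubharmonic functions, we use only the linear Dirichlet problem for the Laplacian, flows of vector fields, the inverse function theorem and Rademacher's theorem.\\

The closest earlier work is that of Berman. Bedford and Taylor~\cite{BT} bounded the second differences of an envelope in the ball by moving it with automorphisms. Berman~\cite{Be09} saw that on a projective manifold one can use instead the flows of holomorphic vector fields on the dual line bundle, cf.\ also Ross--Witt Nystr\"om~\cite{RWN}. We take this idea from him. In \cite{Be14} he applied it to products $M\times D$. He obtained $C^{1,1}$ bounds in the $M$ directions and, when $D$ is a disc, interior bounds in all directions by means of M\"obius transformations.

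All the flows in \cite{Be14} preserve the boundary. For a test configuration, flows along the fibers and lifts of M\"obius transformations are not enough. At a singular point of the central fiber, the first do not span the tangent space, and a M\"obius flow that moves the origin has no lift. We therefore use flows that move the boundary. What makes this possible is an expansion of the envelope at the boundary, with quadratic error (Proposition~\ref{Expansion}). It follows from a maximum principle on the cone (Proposition~\ref{Max}) and one explicit barrier. The same maximum principle then carries the second order bound from the boundary to the whole total space. This treatment of the boundary is what we add to Berman's method.

\section{Preliminary}
\subsection{Test configuration and its algebraic ray}
Let $(M,L)$ be a connected polarized manifold of dimension $n$. As in \cite[Section 2.2]{CT}, test configurations are equivariantly embedded; the passage to a power of $L$ only rescales the potentials. Thus a test configuration is a closed subscheme $\M\subset\mathbb{P}^N\times\C$, flat over $\C$, with fiber $M$ over $1$, and invariant under an action
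$$\tau\cdot([Z],z)=([\tau^{a_0}Z_0:\dots:\tau^{a_N}Z_N],\tau z),\qquad \tau\in\C^*,\quad a_j\in\mathbb{Z}.$$
We assume that $\M$ is smooth, and assume nothing about the central fiber $M_0$. The map $(x,z)\mapsto z\cdot x$ identifies $M\times\C^*$ with $\M-M_0$. This set is dense by flatness, so $\M$ is connected. Put
$$\M_D=\M\cap\{|z|\le1\},\qquad t=-\log|z|,$$
with $t=+\infty$ on $M_0$. Off $M_0$, we write $S^1$ invariant functions as functions of $(x,t)\in M\times\mathbb{R}$.

Let $\Omega=\ddb\log|Z|^2$ be the Fubini--Study form pulled back to $\M$, and $\omega=\Omega|_M$. On $M\times\C^*$ we have
\begin{equation}\label{eta}
\Omega=\omega+\ddb\eta,\qquad \eta([Z],t)=\log\frac{\sum e^{-2a_jt}|Z_j|^2}{\sum|Z_j|^2}.
\end{equation}
The path $\eta(\cdot,t)$ is the algebraic ray of $\M$. It starts at $0$.

\subsection{Geodesic rays and the Monge--Amp\`ere equation}
Let $\mathcal{H}=\{\varphi\in C^\infty(M):\omega+\ddb\varphi>0\}$. Following Semmes~\cite{Se} and Donaldson~\cite{Do99}, a geodesic ray is an $S^1$ invariant function $\varphi(x,t)$ on $M\times\{0<|z|\le1\}$ such that
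$$\omega+\ddb\varphi\ge0,\qquad(\omega+\ddb\varphi)^{n+1}=0.$$
For $C^{1,1}$ functions the equation is understood almost everywhere, which agrees with its meaning in \cite{BT}.

\begin{defn}\label{Rel}
A geodesic ray $\varphi$ is a relative $C^{1,1}$ ray induced by $\M$ if $\varphi-\eta$ extends to a $C^{1,1}$ function on the compact manifold with boundary $\M_D$.
\end{defn}

In particular, $\varphi-\eta$ is bounded, so the two rays are parallel. Its $t$ derivative is also bounded, and so is its Hessian in the ambient metric $\Omega+i\,dz\wedge d\bar z$.

We abbreviate plurisubharmonic to psh. For a closed real $(1,1)$ form $\Theta$, a function is $\Theta$-psh if its sum with any local potential of $\Theta$ is psh. The letters $C$ and $\epsilon$ denote positive constants that may change from line to line.

\subsection{Cone and its flows}
The cone over $\M$ is the connected complex manifold
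$$Y=\{y=(Z,z)\in\C^{N+1}\times\C:\ Z\ne0,\ ([Z],z)\in\M\}$$
of dimension $n+2$. We write $\lambda y=(\lambda Z,z)$ for $\lambda\in\C^*$, and regard functions on $\M$ as functions on $Y$. A function $v$ is $\Omega$-psh exactly when $\log|Z|^2+v$ is psh on $Y$.

The cone has many holomorphic vector fields, even when $M$ has none. The next lemma is a version of the one in \cite{Be09,Be14}.

\begin{lem}\label{Flow}
Let $R>1$ and $K=Y\cap\{R^{-1}\le|Z|\le R,\ |z|\le1\}$. There is a holomorphic family of maps
$$F_\xi:Y\cap\{|Z|<2R,\ |z|<3\}\to Y,$$
with $\xi$ near $0$ in some $\C^m$, which has the following properties.
\begin{enumerate}
\item[(a)] $|F_\xi y-y|\le C|\xi||Z|$.
\item[(b)] For $y\in K$ there is a holomorphic map $\xi_y$ on $\{y'\in Y:|y'-y|<\epsilon\}$ with $F_{\xi_y(y')}\,y=y'$ and $\xi_y(y)=0$. Its first and second derivatives are bounded independently of $y$.
\item[(c)] Let $y\in K$ with $t(y)\le1$, and let $y'\in Y$ with $z(y')=z(y)$ and $|y'-y|<\epsilon$. Then $y'=F_\xi y$ for some $\xi$ with $|\xi|\le C|y'-y|$ and $z\circ F_\xi\equiv z$.
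\end{enumerate}
\end{lem}

\proof Near a point $y_0\in Y$, the cone is defined by polynomials $f_1,\dots,f_k$ with independent differentials. By Cramer's rule, $T_{y_0}Y=\bigcap\ker df_l$ is spanned by polynomial vector fields that annihilate every $f_l$ identically; their coefficients are minors of the Jacobian. These fields are tangent to $Y$ near $y_0$, hence everywhere by the identity theorem. If $z(y_0)\ne0$, then $dz\neq0$ on $T_{y_0}Y$. Adding $z$ to the list $f_1,\dots,f_k$, we also get fields that annihilate $z$ and span $\ker dz\subset T_{y_0}Y$. Call these vertical. After multiplication by a coordinate $Z_j$ that is nonzero at $y_0$, all the fields vanish on $\{Z=0\}$.

By compactness, finitely many such fields $X_1,\dots,X_m$ span $TY$ along $K$, and the vertical ones among them span $\ker dz$ along $K\cap\{t\le1\}$. Let $F_\xi$ be the time one map of $\dot y=\sum\xi_jX_j(y)$. On any bounded subset of $\C^{N+2}$, it is defined for small $\xi$ and holomorphic in $(\xi,y)$. The difference $F_\xi y-y$ vanishes when $\xi=0$ and when $Z=0$, which gives (a). Trajectories that start in $Y$ never meet $\{Z=0\}$, so they stay in $Y$.

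For (b), choose $n+2$ of the fields that form a basis at $y_0\in K$, and set the other $\xi_j$ to zero. Then $(\xi,y)\mapsto(F_\xi y,y)\in Y\times Y$ is a local biholomorphism at $(0,y_0)$, and its inverse defines $\xi_y$ for $y$ near $y_0$. A finite cover of $K$ makes the bounds uniform. For (c), do the same with $n+1$ vertical fields and the target $\{(y',y):z(y')=z(y)\}$. \finish

\section{Relative $C^{1,1}$ geodesic ray as an envelope}
\subsection{Construction}
We prove Theorem~\ref{main} in the following form.

\begin{thm}\label{Precise}
Let $\M$ be a smooth test configuration and $\varphi_0\in\mathcal{H}$. There is an $S^1$ invariant function $\psi\in C^{1,1}(\M_D)$ such that
$$\Omega+\ddb\psi\ge0,\qquad(\Omega+\ddb\psi)^{n+1}=0,\qquad\psi|_M=\varphi_0.$$
\end{thm}

By (\ref{eta}), $\varphi=\eta+\psi$ is then the required ray from $\varphi_0$. The proof occupies the rest of this section. The constructions in this first subsection are standard, cf.\ \cite{PS07,Bo,CTW2}.

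Extend $\varphi_0$ to $M\times\C^*$ independently of $z$. For $|z|$ close to $1$, both $\Omega$ and $\Omega+\ddb\varphi_0$ are positive on the fibers. Take a cutoff function $0\le\chi(|z|)\le1$ supported there, with $\chi(1)=1$, and put
$$\psi_0=\chi\varphi_0+A_0(|z|^2-1),\qquad\Omega_0=\Omega+\ddb\psi_0.$$
On the compact support of $\chi$, the form $\Omega+\ddb(\chi\varphi_0)$ is positive on $\ker dz$, so $\Omega_0>0$ there for large $A_0$. Elsewhere $\Omega_0=\Omega+A_0\,i\,dz\wedge d\bar z>0$. Thus $\Omega_0$ is an $S^1$ invariant K\"ahler form on all of $\M$. Define
$$w=\sup\{v:\ v\text{ is }\Omega_0\text{-psh on }\M,\ v\le0\text{ on }\{|z|\ge1\}\},\qquad\psi=\psi_0+w.$$

\begin{prop}\label{Env}
The function $w$ is bounded, $\Omega_0$-psh, $S^1$ invariant, and zero on $\{|z|\ge1\}$. Moreover:
\begin{enumerate}
\item[(a)] $0\le w\le Ct$ on $\M_D$.
\item[(b)] Let $G\subset\M\cap\{|z|<1\}$ be open, and let $v$ be upper semicontinuous on $\overline G$ and $\Omega_0$-psh in $G$. If $v\le w$ on $\partial G$, then $v\le w$ in $G$.
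\item[(c)] $w(x,t)+Ct^2$ is convex in $t\in[0,1]$.
\end{enumerate}
\end{prop}

\proof Let $H\in C^\infty(\M_D)$ solve the linear equation $\mathrm{tr}_{\Omega_0}(\Omega_0+\ddb H)=0$ with zero boundary values, and extend $H$ continuously by zero. For any competitor $v$, the difference $v-H$ is subharmonic in $\{|z|<1\}$, so $v\le H$. The upper semicontinuous regularization of $w$ is therefore $\Omega_0$-psh and at most $H$. Being a competitor, it equals $w$. Since $0$ is also a competitor, $0\le w\le H$, which gives (a). The family of competitors is $S^1$ invariant, hence so is $w$.

In (b), the function equal to $\max(v,w)$ in $G$ and to $w$ elsewhere is a competitor. For (c), note that $\eta+\psi_0+w$ is subharmonic and $S^1$ invariant on each $\{x\}\times\C^*$. So it is convex in $t$, while $\eta+\psi_0$ is smooth. \finish

It remains to prove that $\psi$ is $C^{1,1}$ and solves the equation.

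\subsection{Maximum principle on the cone}
On $Y$, consider the psh functions and the level set
$$U_0=\log|Z|^2+\psi_0,\qquad U=U_0+w,\qquad\Sigma=\{U=0,\ |z|\le1\}.$$
Since $U(\lambda y)=U(y)+\log|\lambda|^2$, the set $\Sigma$ contains exactly one circle over each point of $\M_D$. As $\psi$ is bounded on $\M_D$, we can fix $R$ with $2/R\le|Z|\le R/2$ on $\Sigma$. We use Lemma~\ref{Flow} with this $R$, so that $\Sigma\subset K$.

Call $W$ \emph{admissible} if it is psh on $Y_R=Y\cap\{|Z|<R,\ |z|<2\}$ and tends to $-\infty$ uniformly as $Z\to0$. No homogeneity is required. By Lemma~\ref{Flow}(a), $U\circ F_\xi$ is admissible for small $\xi$.

\begin{prop}\label{Max}
Let $W$ be admissible and $0\le a<\infty$. If $W\le c$ on $\Sigma\cap\{t=a\}$, then $W\le c$ on $\Sigma\cap\{t\ge a\}$, including the part over the central fiber.
\end{prop}

\proof Fix $c'>c$ and let $E$ be the open set $\{y\in Y_R:W(y)<c'\}$. For $y\in Y$ with $|z|<2$, put
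$$r(y)=\sup\{s>0:\ \lambda y\in E\text{ whenever }0<|\lambda|\le s\}.$$
This function is finite, positive and lower semicontinuous, and $r(\lambda y)=r(y)/|\lambda|$.

We claim that $-\log r$ is psh; the argument is the classical one of Hartogs. Let $\gamma(\zeta)$ be a closed holomorphic disc in $Y\cap\{|z|<2\}$, and let $q$ be a polynomial with $r\circ\gamma\ge|e^q|$ on the boundary circle. For $0<|\lambda|<1$, the disc $\zeta\mapsto\lambda e^{q(\zeta)}\gamma(\zeta)$ has its boundary in $E$. By the maximum principle for $|Z|$ it lies in $Y_R$, and then by the maximum principle for $W$ it lies in $E$. So $r\circ\gamma\ge|e^q|$ on the whole disc, which proves the claim.

It follows that $-2\log r=U_0+v$, where $v$ is $\Omega_0$-psh on $\M\cap\{|z|<2\}$. At a point of $\Sigma$, the inequality $v\le w$ is equivalent to $r\ge1$. If $y\in\Sigma$ and $t(y)=a$, then $W(\lambda y)\le c$ for $|\lambda|=1$, hence also for $0<|\lambda|\le1$, and so $r(y)\ge1$. Thus $v\le w$ on $\{t=a\}$. By Proposition~\ref{Env}(b), $v\le w$ on $\{t\ge a\}$.

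For $y\in\Sigma\cap\{t\ge a\}$ we now have $\max_{|\lambda|=s}W(\lambda y)<c'$ for all $s<1$. This maximum is convex in $\log s$ for $0<s<2$, so the bound passes to $s=1$ and gives $W(y)\le c'$. Let $c'$ decrease to $c$. \finish

\subsection{Expansion at the boundary}
Embed $M$ smoothly in a Euclidean space, and let $|x-x'|$ be the Euclidean distance. As in the PDE approach~\cite{CKNS,Gu,Ch00}, we treat the mixed direction first and the normal direction second.

\begin{lem}\label{Mixed}
There is a constant $\ell$ such that $|w(x,t)-w(x',t)|\le\ell\,t\,|x-x'|$ for all $x,x'\in M$ and $0\le t\le1$.
\end{lem}

\proof The function $e^{U_0}$ is strictly psh on $Y$. Indeed,
$$\ddb e^{U_0}=e^{U_0}(\Omega_0+i\partial U_0\wedge\bar\partial U_0),$$
and $\partial U_0$ is nonzero on the radial direction, which is the kernel of $\Omega_0$ on $Y$. Let $\theta(|Z|)$ be a cutoff function equal to $0$ for $|Z|\le1/(2R)$ and to $1$ for $|Z|\ge1/R$. For small $\xi$ with $z\circ F_\xi\equiv z$, put
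$$W=U\circ F_\xi-\theta\,(U_0\circ F_\xi-U_0)+A|\xi|\,(e^{U_0}-1).$$
The middle term has $C^2$ norm $O(|\xi|)$ on $Y_R$, and vanishes outside a fixed compact subset of $Y$. So $W$ is admissible for a large $A$ independent of $\xi$.

On $\Sigma$ we have $\theta=1$ and $U_0=-w$, hence
$$W=w\circ F_\xi-w-A|\xi|\,(1-e^{-w}).$$
This vanishes when $t=0$, because $F_\xi$ preserves $z$. By Proposition~\ref{Max}, $W\le0$ on $\Sigma$, and therefore
$$w\circ F_\xi-w\le A|\xi|\,w\le C|\xi|\,t\qquad\text{on }\Sigma.$$
Take $y\in\Sigma$ over $(x,t)$. If $x'$ is close to $x$, Lemma~\ref{Flow}(c) gives such a $\xi$ with $F_\xi y$ over $(x',t)$ and $|\xi|\le C|x-x'|$. Thus $w(x',t)-w(x,t)\le Ct|x-x'|$, and we may exchange $x$ and $x'$. For $|x-x'|\ge\epsilon$, use $0\le w\le Ct$. \finish

\begin{prop}\label{Expansion}
There are constants $\delta_0,C>0$ with the following property. For every $x_0\in M$ and $0<\delta\le\delta_0$, there is a number $\beta\in[0,C]$ such that
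$$|w(x,t)-\beta t|\le C\delta^2\qquad\text{when }|x-x_0|\le\delta,\ 0\le t\le\delta.$$
\end{prop}

\proof Take $\beta=w(x_0,\delta)/\delta$, which lies in $[0,C]$ by Proposition~\ref{Env}(a). Lemma~\ref{Mixed} gives
\begin{equation}\label{top}
|w(x,\delta)-\beta\delta|\le\ell\,\delta\,|x-x_0|\qquad\text{for all }x\in M.
\end{equation}
By Proposition~\ref{Env}(c), $w(x,t)\le\frac t\delta\,w(x,\delta)+Ct(\delta-t)$. With (\ref{top}), this is the upper bound.

For the lower bound, let $\Lambda\ge1$ and $B$ be large constants, let $\delta_0=1/\Lambda$, and consider on $\{0\le t\le\delta\}$ the barrier
$$v=t(\beta-\ell\rho)-Bt(\delta-t),\qquad\rho(x)=\sqrt{|x-x_0|^2+\Lambda^2\delta^2}.$$
We have $|\nabla\rho|\le C$ and $|\nabla^2\rho|\le C/(\Lambda\delta)$, with $C$ independent of $x_0$, $\Lambda$ and $\delta$. Since $t$ is pluriharmonic,
$$\ddb v=-\ell t\,\ddb\rho-\ell\,(i\partial t\wedge\bar\partial\rho+i\partial\rho\wedge\bar\partial t)+2B\,i\partial t\wedge\bar\partial t.$$
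The first term has size at most $C\ell/\Lambda$, so we can fix $\Lambda$ to make it $\ge-\frac12\Omega_0$. By Cauchy--Schwarz, the second term is $\ge-\frac12\Omega_0-C\,i\partial t\wedge\bar\partial t$. Hence $v$ is $\Omega_0$-psh for some $B$ independent of $x_0$ and $\delta$.

Now $v=0=w$ at $t=0$, and $v\le w$ at $t=\delta$ by (\ref{top}). Proposition~\ref{Env}(b) gives $v\le w$ in between. When $|x-x_0|\le\delta$ we have $\rho\le(1+\Lambda)\delta$, so $w\ge v\ge\beta t-C\delta^2$. \finish

\subsection{Regularity and the equation}
We can now use flows that move the boundary. Fix $\kappa>0$ such that, for small $\xi$, the map $F_\xi$ changes each of the coordinates $x$ and $t$ of a point of $K\cap\{t\le1\}$ by at most $\kappa|\xi|$.

\begin{prop}\label{Second}
Let $\xi,\xi'$ be small and $\delta=\kappa(|\xi|+|\xi'|)>0$. Then
$$U\circ F_\xi+U\circ F_{\xi'}\le C\,(|\xi+\xi'|+\delta^2)\qquad\text{on }\Sigma\cap\{t\ge\delta\}.$$
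\end{prop}

\proof The left side is admissible. By Proposition~\ref{Max}, it is enough to consider $y\in\Sigma$ with $t(y)=\delta$. Let $x_0=x(y)$. The three points $y$, $F_\xi y$, $F_{\xi'}y$ lie over $\{|x-x_0|\le2\delta,\ 0\le t\le2\delta\}$. By Proposition~\ref{Expansion}, there is one bounded number $\beta$ such that $U=U_0+\beta t+O(\delta^2)$ at all three. The function $g(\xi)=(U_0+\beta t)(F_\xi y)$ is smooth, with $C^2$ norm bounded uniformly in $y$ and $\beta$. Since $U(y)=0$, Taylor's formula gives
\begin{align*}
U(F_\xi y)+U(F_{\xi'}y)&=g(\xi)+g(\xi')-2g(0)+O(\delta^2)\\
&=dg_0(\xi+\xi')+O(\delta^2).
\end{align*}
This is the required bound. \finish

The last step follows Bedford--Taylor~\cite{BT}, as simplified by Demailly~\cite{De}.\medskip

\noindent{\bf Proof of Theorem \ref{Precise}: } Cover $\M_D$ by finitely many coordinate balls, each relatively compact in a chart that carries a holomorphic section $\sigma$ of $Y\to\M$. At the boundary we take $\log z$ as one coordinate, so that the part of each ball in $\{|z|<1\}$ is convex. In one such chart, $u=U\circ\sigma$ is a bounded psh function, $u-\psi$ is smooth, and $\ddb u=\Omega+\ddb\psi$.

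Given a point $\zeta$ of the ball with $|z|<1$, put
$$y(h)=e^{-u(\zeta)/2}\,\sigma(\zeta+h),\qquad y=y(0),\qquad\xi(h)=\xi_y(y(h)).$$
Then $y\in\Sigma$ and $U(F_{\xi(h)}y)=u(\zeta+h)-u(\zeta)$. By Lemma~\ref{Flow}(b), $\xi(0)=0$ and $\xi(h)$ is bounded in $C^2$, uniformly in $\zeta$. So $|\xi(\pm h)|\le C|h|$ and $|\xi(h)+\xi(-h)|\le C|h|^2$. Proposition~\ref{Second} now yields
$$u(\zeta+h)+u(\zeta-h)-2u(\zeta)\le C|h|^2\qquad\text{for }|h|\le\epsilon\min(1,t(\zeta)),$$
with $C$ and $\epsilon$ independent of $\zeta$. Letting $h\to0$, we get $\partial_e^2u\le C$ as distributions on $\{|z|<1\}$, for every real unit vector $e$. Since $u$ is psh, $\partial_e^2u+\partial_{ie}^2u\ge0$, and so $\partial_e^2u\ge-C$ as well. By polarization, all second derivatives of $u$ are bounded. The domain is convex, so $\nabla u$ is Lipschitz up to the boundary. By Proposition~\ref{Env}(a), the boundary value of $\psi$ is $\varphi_0$. Thus $\psi\in C^{1,1}(\M_D)$ and $\psi|_M=\varphi_0$.

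Finally we check the equation. By Rademacher's theorem applied to $\nabla u$, the function $u$ has a second order Taylor polynomial $P$ at almost every point. Suppose that $\ddb P>0$ at such an interior point, which we take as the origin. Choose $\epsilon>0$ so that $P-\epsilon|\zeta|^2$ is psh. Since $u-P=o(|\zeta|^2)$, for small $s$ we have
$$P-\epsilon|\zeta|^2+\tfrac12\epsilon s^2\le u\qquad\text{on }\{|\zeta|=s\}.$$
Subtract $U_0\circ\sigma$ from both sides and apply Proposition~\ref{Env}(b). The inequality then holds at $\zeta=0$, where it reads $\frac12\epsilon s^2\le0$, a contradiction. So the nonnegative form $\Omega+\ddb\psi$ is degenerate almost everywhere, that is, $(\Omega+\ddb\psi)^{n+1}=0$. \finish

\begin{rem}
The bounded solution of this Dirichlet problem is unique, cf.\ \cite[Theorem 1.1]{CTW2}, so our ray is the ray of \cite{CT}. Uniqueness was not needed above. The toric examples in \cite[Section 7]{CT} show that $C^{1,1}$ cannot be improved to $C^2$.
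\end{rem}

\begin{rem}
The projective embedding is used to build the cone and its flows. The argument therefore does not cover the transcendental K\"ahler classes treated in \cite{CTW2}, which lie outside the scope of Theorem~\ref{main}.
\end{rem}

\end{document}
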